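\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,latexsym}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{General Assumption}}
\newenvironment{proof}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Cc}{{\mathcal C}_{\rm const}}
\newcommand{\CC}{C_{\mathcal C}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\wt}{{\rm wt}}
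\newcommand{\we}{{\rm we}}

\title{A MacWilliams Identity for Convolutional Codes\\ without State Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
The MacWilliams Identity for convolutional codes computes the adjacency matrix of the dual code from two pieces of data: the adjacency matrix of the code, and the state vectors labeling its rows and columns.
We show that the labels are usually superfluous.
If the distance of the code exceeds an explicit bound, the addition of states can be recovered from the bare matrix, and this gives a MacWilliams Identity for the state diagram as an abstract weighted graph.
Over every field the bound is optimal up to an absolute constant.
For equal Forney indices and $q\geq5$ it is exactly optimal.
Once $\delta/n$ exceeds an absolute constant, the identity holds for all but a fraction $q^{-\delta/400}$ of the $(n,k,\delta)$ codes over $\F_q$.

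\section{Introduction}

The weight enumerator of a block code determines that of its dual.
Shearer and McEliece~\cite{SM77} observed that this fails for the path weight enumerator of a convolutional code.
A better behaved object is the adjacency matrix~$\Lambda$, which lists the weight enumerator of the outputs for every state transition of a minimal encoder.
Abdel-Ghaffar~\cite{Ab92} found a duality formula for it in degree one.
Gluesing-Luerssen and Schneider~\cite{GS08} conjectured that $q^{-k}\HH(\cH\Lambda^t\cH^{-1})$ always represents the adjacency matrix of the dual code.
Here $\HH$ is the block code transformation and $\cH$ is the character table of the state space.
They proved this when the code or its dual has all Forney indices at most one, and later for all codes~\cite{GS09}.
Forney~\cite{Fo11} extended the identity to group codes on graphs, and Lai, Hsieh and Lu~\cite{LHL16} treated further enumerators and quantum codes.

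These general identities use more than weight information.
To form $\cH\Lambda^t\cH^{-1}$ one has to know how the states indexing~$\Lambda$ are added.
The question whether this knowledge is needed goes back to Gluesing-Luerssen~\cite{GL05}, who considered~$\Lambda$ up to an arbitrary reordering of the states.
She showed that this coarser invariant determines its dual counterpart for binary codes of dimension one, and conjectured the same in general.
Beyond that class and the codes of degree at most one, we know of no positive result in the literature.

In this paper we remove the labels from the identity for almost all codes of large degree, over any field and at any rate.
Let $s$ be the difference between the largest and the smallest nonzero Forney index.
Let $\varrho\leq n$ be the total number of nonzero Forney indices of the code and its dual.
Let $d$ be the distance of Definition~\ref{D-d}, which counts coefficient vectors and is at least $d_{\rm free}/n$.
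Our main result, Theorem~\ref{T-main}, says that for
\begin{equation}\label{e-bound}
   d>2\varrho(2s+1)
\end{equation}
the unlabeled matrix determines~$\cH$, and hence the unlabeled matrix of the dual code.
It builds on the identity of~\cite{GS09}; the new step is the reconstruction of the group of states.
Theorem~\ref{T-generic} gives the same conclusion for all but an exponentially small fraction of the codes whose degree exceeds a fixed multiple of their length.
Some hypothesis is necessary, and~\eqref{e-bound} is of the right size.
For $s=0$ and $q\geq5$ the conclusion can fail at $d=2\varrho$.
For all $q$ and $s$ it can fail at a constant multiple of $\varrho(2s+1)$.

The paper is arranged as follows.
Section~\ref{S-prelim} describes the state diagram and quotes the known identity.
In Section~\ref{S-add} we study operations on the states that respect the transitions and the transitions of weight zero.
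If such an operation is not the addition, it produces a codeword with very few nonconstant coefficients.
The main results are derived from this in Section~\ref{S-main}, and their optimality is shown in Section~\ref{S-opt}.
In Section~\ref{S-type} we find the Forney indices for which no assumption on the distance is needed.

We use the following standard notions.
Let $\F=\F_q$ have characteristic~$p$.
A matrix $G\in\F[z]^{k\times n}$ is {\em basic\/} if it has a polynomial right inverse.
It is then an {\em encoder\/} of the $(n,k,\delta)$ {\em code\/} $\cC=\{uG\mid u\in\F[z]^k\}$, where the {\em degree\/}~$\delta$ is the largest degree of a $k$-minor of~$G$.
The encoder is {\em minimal\/} if its row degrees~$\delta_i$ add up to~$\delta$, or equivalently if the leading coefficient vectors of its rows are independent.
In that case the $\delta_i$ are the {\em Forney indices\/} of~$\cC$, and
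\begin{equation}\label{e-pdp}
   \deg(uG)=\max_i\big(\deg u^{(i)}+\delta_i\big)\quad\text{for }u=(u^{(1)},\ldots,u^{(k)}),
\end{equation}
see~\cite{Fo75}.
The {\em dual\/} $\widehat\cC=\{v\in\F[z]^n\mid vG^t=0\}$ is an $(n,n-k,\delta)$ code.
The weight $\wt$ of a constant or polynomial vector is its number of nonzero scalar coefficients, and $d_{\rm free}$ is the least weight of a nonzero codeword.
For $A\subseteq\F^n$ we put $\we(A)=\sum_{a\in A}W^{\wt(a)}$.
Unit vectors are written~$e_i$, and a {\em line\/} is a one-dimensional subspace.

\section{Preliminaries}\label{S-prelim}

\begin{ass}
Unless stated otherwise, $\cC$ is an $(n,k,\delta)$ code with $\delta>0$, and $G$ is a minimal encoder with row degrees
$\delta_1\geq\ldots\geq\delta_r>0=\delta_{r+1}=\ldots=\delta_k$.
We call $s:=\delta_1-\delta_r$ the {\em spread}.
The first $r$ rows of~$G$ form the matrix $\bar G=\sum_{\nu}G_\nu z^\nu$, where $G_\nu\in\F^{r\times n}$ vanishes for $\nu\notin[0,\delta_1]$.
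Objects belonging to the dual code carry a hat, and those belonging to a second code $\cC'\subseteq\F[z]^n$ carry a prime.
\end{ass}

As in~\cite{GS08}, let $\Cc=\cC\cap\F^n$, and let $\CC\subseteq\F^n$ be the span of all coefficient vectors of codewords.
The space $\Cc$ is spanned by the last $k-r$ rows of~$G$.
By \cite[Prop.~2.7]{GS08},
\[
   \varrho:=\dim\CC-\dim\Cc=r+\widehat r .
\]

It is convenient to describe the controller canonical form by two-sided input sequences $u\in(\F^r)^{\Z}$.
The {\em state\/} of~$u$ at time~$t$ is
\[
   x_t(u)=\big(u^{(i)}_{t-\nu}\big)_{1\leq i\leq r,\;1\leq\nu\leq\delta_i}\in\F^\delta .
\]
The pairs $(x_t(u),x_{t+1}(u))$ form a subspace $\Delta\subseteq\F^\delta\times\F^\delta$, the edge set of the {\em state diagram}.
The map $u\mapsto(x_t(u))_{t\in\Z}$ is a linear bijection onto the set of two-sided infinite paths, and every edge lies on such a path.
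The vector $(u\bar G)_t=\sum_\nu u_{t-\nu}G_\nu$ depends only on the edge $(x_t(u),x_{t+1}(u))$.
The elements of $(u\bar G)_t+\Cc$ are the {\em outputs\/} of this edge.

\begin{definition}
The {\em adjacency matrix\/} $\Lambda=(\lambda_{X,Y})$ is indexed by the states.
For $(X,Y)\in\Delta$ the entry $\lambda_{X,Y}$ is the weight enumerator of the set of outputs of $(X,Y)$, and all other entries are zero.
We write $K\subseteq\Delta$ for the subspace of edges having~$0$ among their outputs.
\end{definition}

This is the matrix of \cite[Def.~3.1, Lem.~3.8]{GS08}, and $K$ is the space called $\ker\Phi$ there.
For a polynomial~$f$ of degree at most~$n$ put
\[
   \HH(f)=(1+(q-1)W)^nf\Big(\frac{1-W}{1+(q-1)W}\Big).
\]
This invertible linear map is applied to matrices entrywise.
Let $\theta(a)=\exp(2\pi i\,{\rm tr}(a)/p)$, where ${\rm tr}:\F\to\F_p$ is the trace, and let $\cH=q^{-\delta/2}\big(\theta(XY^t)\big)_{X,Y\in\F^\delta}$.

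\begin{theorem}[Gluesing-Luerssen and Schneider~\cite{GS09}]\label{T-GS}
There is a matrix $P\in{\rm GL}_\delta(\F)$ with
$\widehat\lambda_{X,Y}=q^{-k}\HH\big((\cH\Lambda^t\cH^{-1})_{XP,YP}\big)$ for all $X,Y\in\F^\delta$.
\end{theorem}

We now forget the labels.

\begin{definition}
An {\em isomorphism\/} between square matrices $\Lambda$ and $\Lambda'$ is any bijection~$\pi$ of their index sets with $\lambda'_{\pi X,\pi Y}=\lambda_{X,Y}$ for all $X,Y$.
If there is one, we write $\Lambda\cong\Lambda'$.
The code~$\cC$ has the {\em MacWilliams property\/} if $\Lambda'\cong\Lambda$ implies $\widehat\Lambda'\cong\widehat\Lambda$ for every code $\cC'\subseteq\F[z]^n$.
\end{definition}

\begin{remark}\label{R-visible}
The isomorphism class of~$\Lambda$ is independent of the minimal encoder \cite[Thm.~4.1]{GL05}.
The following data can be read off without labels.
The set~$\Delta$ marks the nonzero entries, and $K$ marks the entries with nonzero constant term.
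At $W=1$ every row has sum~$q^k$, which gives~$k$.
Finally, $0$ is the only state~$X$ with $(X,X)\in K$.
Indeed, a loop comes from a constant input $u\in\F^k$ and has output $uG(1)$, and $G(1)$ has rank~$k$.
\end{remark}

By a {\em character table\/} of a finite abelian group~$S$ we mean the matrix $|S|^{-1/2}(\chi(X))_{\chi,X}$, with the characters~$\chi$ listed in any order.

\begin{lemma}\label{L-additive}
Every character table $\cH_0$ of $(\F^\delta,+)$ satisfies
$\widehat\Lambda\cong q^{-k}\HH(\cH_0\Lambda^t\cH_0^{-1})$.
Consequently, if there is an additive isomorphism between $\Lambda$ and $\Lambda'$, then $\widehat\Lambda\cong\widehat\Lambda'$.
\end{lemma}
\begin{proof}
The matrix $\cH_0$ arises from $\cH$ by permuting rows, so the first claim follows from Theorem~\ref{T-GS}.
An additive isomorphism identifies the two adjacency matrices as well as the character tables, and $k=k'$ by Remark~\ref{R-visible}.
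\end{proof}

\section{Recovering the Addition of States}\label{S-add}

The following notion involves only the data of Remark~\ref{R-visible}.

\begin{definition}
A binary operation $\oplus$ on the states is {\em compatible\/} if $X\oplus0=0\oplus X=X$ for all~$X$ and if, for $R=\Delta$ as well as for $R=K$,
\[
   (X,X'),\,(Y,Y')\in R\ \Longrightarrow\ (X\oplus Y,\,X'\oplus Y')\in R .
\]
The code is {\em rigid\/} if the addition is its only compatible operation.
\end{definition}

Neither associativity nor commutativity is assumed.
A compatible operation takes pairs of paths to paths.
It therefore induces an operation on input sequences by $x_t(a\oplus b)=x_t(a)\oplus x_t(b)$.
This operation commutes with the shift and has the zero sequence as neutral element.
The next lemma is a variant of the familiar fact that automorphisms of de Bruijn graphs act letter by letter.

\begin{lemma}\label{L-local}
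The vector $(a\oplus b)_j$ depends only on the $a_t,\,b_t$ with $j-s\leq t\leq j$.
\end{lemma}
\begin{proof}
Its $i$th entry is a coordinate of $x_{j+1}(a)\oplus x_{j+1}(b)$, so it is unaffected by changes of $a$ and~$b$ at times $t>j$.
It is also a coordinate of $x_{j+\delta_i}(a)\oplus x_{j+\delta_i}(b)$, so it is unaffected by changes at times $t<j+\delta_i-\delta_1$.
Now use $\delta_i-\delta_1\geq-s$ and make the two kinds of changes one after the other.
\end{proof}

Consider the two chains of subspaces
\[
   V_{\leq\nu}=\Cc+\sum_{\mu\leq\nu}\im G_\mu,\qquad
   V_{\geq\nu}=\Cc+\sum_{\mu\geq\nu}\im G_\mu\qquad(\nu\in\Z),
\]
where $\im$ denotes the row space.
We call a time $\tau\in\Z$ {\em regular\/} if
\begin{equation}\label{e-regular}
   V_{\geq\tau-s}=V_{\geq\tau+s+1}\quad\text{and}\quad V_{\leq\tau}=V_{\leq\tau-2s-1}.
\end{equation}
At such a time the output caused by a short input can be canceled from the distant past, and also from the distant future.
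We exploit this by an interchange argument in the spirit of Eckmann and Hilton~\cite{EH62}.

\begin{proposition}\label{P-defect}
If $\cC$ is not rigid, then there is a nonzero $c\in\F[z]^r$ with $\deg c\leq2s$ and $\deg(c\bar G)\leq\delta_1+s$ such that $(c\bar G)_\tau\in\Cc$ for all regular~$\tau$.
\end{proposition}
\begin{proof}
Let $\oplus$ be a compatible operation other than the addition.
Then there are sequences $a,b$ with $a\oplus b\neq a+b$.
After a shift the two sides differ at time~$s$.
By Lemma~\ref{L-local} we may then assume that $a$ and~$b$ are supported in $[0,s]$.
Put
\[
   c=(a\oplus b)-a-b\neq0 .
\]
By the same lemma $c$ is supported in $[0,2s]$.
For $t>\delta_1+s$ the states of $a$ and~$b$ vanish, and hence so do those of $a\oplus b$ and of~$c$.
This gives $\deg(c\bar G)\leq\delta_1+s$.

Let $\tau$ be regular.
We have $(a\bar G)_\tau\in V_{\geq\tau-s}=V_{\geq\tau+s+1}$.
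Thus there is a sequence~$a^-$, supported at times $t\leq-s-1$, with $((a+a^-)\bar G)_\tau\in\Cc$.
Likewise $(b\bar G)_\tau\in V_{\leq\tau}=V_{\leq\tau-2s-1}$.
Thus there is a sequence~$b^+$, supported at times $t\geq2s+1$, with $((b+b^+)\bar G)_\tau\in\Cc$.
No interval $[j-s,j]$ meets two of the sets $(-\infty,-s-1]$, $[0,s]$, $[2s+1,\infty)$.
Therefore Lemma~\ref{L-local} yields
\begin{align*}
   (a+a^-)\oplus(b+b^+)&=(a^-\oplus0)+(a\oplus b)+(0\oplus b^+)\\
                       &=(a+a^-)+(b+b^+)+c .
\end{align*}
The edges of $a+a^-$ and of $b+b^+$ at time~$\tau$ lie in~$K$.
By compatibility, so does the edge of the left hand side.
Since $K$ is a subspace, the edge of~$c$ at time~$\tau$ lies in~$K$, which means $(c\bar G)_\tau\in\Cc$.
\end{proof}

\begin{remark}\label{R-algo}
For a rigid code the addition can be computed from the unlabeled matrix in time polynomial in~$q^\delta$.
We use the affine relaxation known from constraint satisfaction, see e.g.~\cite{BG19}.
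For all states $X,Y$ introduce an unknown $\F_p$-valued function $\mu_{X,Y}$ on the states.
Require $\mu_{X,0}$ and $\mu_{0,X}$ to be the indicator function of~$X$.
For $R\in\{\Delta,K\}$ and all $(X,X'),(Y,Y')\in R$ introduce an unknown function $R\to\F_p$, and require its two marginal sums to be $\mu_{X,Y}$ and $\mu_{X',Y'}$.
This linear system can be written down without labels.
It has a solution in which each $\mu_{X,Y}$ is the indicator function of $X+Y$.
Conversely, every solution gives the compatible operation $X\oplus Y=\sum_Z\mu_{X,Y}(Z)Z$, which must be the addition.
Hence $Z=X+Y$ if and only if there is a solution in which $\mu_{X,Y}$ is the indicator function of~$Z$.
\end{remark}

\section{A MacWilliams Identity without State Labels}\label{S-main}

\begin{definition}\label{D-d}
For a codeword $v=\sum_tv_tz^t$ count the times~$t$ with $v_t\notin\Cc$.
Let $d=d(\cC)$ be the least nonzero value of this count among the codewords of degree at most $\delta_1+s$.
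\end{definition}

Deleting from~$v$ all terms with $v_t\in\Cc$ leaves a codeword.
Hence $d\geq d_{\rm free}/n$.

\begin{theorem}\label{T-main}\
\begin{itemize}
\item[\rm(a)] If $d>2\varrho(2s+1)$, and in particular if $d_{\rm free}>2n^2(2s+1)$, then $\cC$ is rigid.
\item[\rm(b)] Let $\cC$ be rigid, and let $\Lambda_0\cong\Lambda$ be a matrix with an arbitrary index set~$S$.
Then $S$ carries exactly one operation compatible with~$\Lambda_0$.
It makes $S$ an abelian group, and any character table~$\cH_0$ of this group satisfies
\[
   \widehat\Lambda\cong q^{-k}\HH\big(\cH_0\Lambda_0^t\cH_0^{-1}\big).
\]
Every isomorphism between $\Lambda$ and the adjacency matrix of another code is additive, and $\cC$ has the MacWilliams property.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Both chains run between $\Cc$ and~$\CC$, so each has at most~$\varrho$ proper steps.
A proper step violates the corresponding equation in~\eqref{e-regular} for exactly $2s+1$ values of~$\tau$.
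Hence at most $2\varrho(2s+1)$ times are not regular.
Suppose that $\cC$ is not rigid, and take~$c$ from Proposition~\ref{P-defect}.
Since $G(0)$ has rank~$k$, the lowest coefficient of $c\bar G$ is not in~$\Cc$.
This codeword shows that $d\leq2\varrho(2s+1)$.

(b) An isomorphism between $\Lambda$ and~$\Lambda_0$ matches the compatible operations.
So the first two assertions follow from rigidity and Lemma~\ref{L-additive}.
Let $\pi$ be an isomorphism between $\Lambda$ and~$\Lambda'$.
By Remark~\ref{R-visible} the operation $X\oplus Y=\pi^{-1}(\pi X+\pi Y)$ is compatible.
Thus it is the addition, $\pi$ is additive, and Lemma~\ref{L-additive} applies.
\end{proof}

\begin{exa}
Let $k=1$.
Then $s=0$, and $d$ is the number of nonzero coefficient vectors of~$G$.
So over any field the theorem covers every encoder with more than $2n$ nonzero coefficient vectors.
\end{exa}

Next we show that rigidity is the rule, uniformly in the field, the length and the rate.

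\begin{theorem}\label{T-generic}
There is an absolute constant~$\kappa$ with the following property.
For all~$q$, all $1\leq k<n$ and all $\delta\geq\kappa n$, the proportion of $(n,k,\delta)$ codes over~$\F_q$ that are not rigid is at most $q^{-\delta/400}$.
\end{theorem}
\begin{proof}
1) We first show that there are at least $\frac12q^{n(\delta+k)-k^2}$ codes.
Choose a monic~$f$ of degree~$\delta$, polynomials $b_1=1,b_2,\ldots,b_k$ and $c_1,\ldots,c_{n-k}$ of degree less than~$\delta$ with $\gcd(c_1,f)=1$, and $P_0\in\F^{k\times(n-k)}$.
The number of coprime pairs $(f,c_1)$ is well known to be $(1-q^{-1})q^{2\delta}$.
So there are $(1-q^{-1})q^{n\delta+k(n-k)}$ choices.
Put
\[
   P=P_0+f^{-1}\big(b_ic_j\bmod f\big)_{i,j}.
\]
The polynomial part, the first row and the first column of~$P$ determine all choices.
Hence the codes formed by the polynomial vectors in the $\F(z)$-row spaces of the matrices $(I,P)$ are distinct.

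Modulo~$f$ the matrix $fP$ is a column times a row, so its $j$-minors are divisible by~$f^{j-1}$.
Moreover $P$ is proper.
Thus the $k$-minors of $(I,P)$, multiplied by~$f$, are polynomials of degree at most~$\delta$.
Among them are the coprime polynomials $f$ and $fP_{11}$.
So up to a constant they are the minors of a basic encoder, and the code has degree~$\delta$.

2) Fix $\delta_1\geq\ldots\geq\delta_k\geq0$ with sum~$\delta$.
Let $\cM$ be the set of the $q^{n(\delta+k)}$ matrices in $\F[z]^{k\times n}$ whose $i$th row has degree at most~$\delta_i$.
With $x_+=\max\{x,0\}$ we have
\[
   \sum_{i,j}(\delta_i-\delta_j+1)_+=k^2+\gamma,\quad\text{where }\gamma=\sum_{i<j}(\delta_i-\delta_j-1)_+ .
\]
So there are $q^{k^2+\gamma}$ matrices $U\in\F[z]^{k\times k}$ with $\deg U_{ij}\leq\delta_i-\delta_j$.
They are block triangular with constant diagonal blocks, and hence a proportion of at least $2^{-k}$ of them is unimodular.
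Each code with the given Forney indices therefore has at least $2^{-k}q^{k^2+\gamma}$ minimal encoders in~$\cM$.
Let $\beta$ be the probability that a uniformly chosen $G\in\cM$ is a minimal encoder of a nonrigid code with these indices.
By~1), such codes make up a proportion of at most
\begin{equation}\label{e-stratum}
   2^{k+1}q^{-\gamma}\beta\leq q^{n-\gamma}\beta
\end{equation}
of all $(n,k,\delta)$ codes.

3) Put $\mu=\delta/k$. We may assume $\mu\geq200$.
Suppose first that $\delta_1-\delta_k>\mu/100$.
Then $k\geq2$, and the pairs with $i=1$ or $j=k$ give
$\gamma\geq(k-1)(\delta_1-\delta_k-2)\geq\delta/200-k$.

Now suppose that $\delta_1-\delta_k\leq\mu/100$.
Then $r=k$, $s=\delta_1-\delta_k$ and $\delta_k\geq\mu-s$.
The matrices $G_0,\ldots,G_{\delta_k}$ are independent and uniformly distributed.
Let $h=\lfloor\mu/4\rfloor$.
The rows of $G_0,\ldots,G_h$ fail to span~$\F^n$ with probability at most $q^{n-k(h+1)}\leq q^{n-\delta/4}$.
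The same holds for $G_{\delta_k-h},\ldots,G_{\delta_k}$.
If both sets span, then every~$\tau$ with
\[
   h+2s+1\leq\tau\leq\delta_k-h-s-1
\]
is regular.
There are $\delta_k-2h-3s-1\geq\mu/4$ such times.
Fix $c\neq0$ of degree at most~$2s$, with lowest term $c_tz^t$.
The vector $(cG)_\tau$ is the sum of $c_tG_{\tau-t}$ and of terms involving only earlier~$G_\nu$.
So for the above~$\tau$ these vectors are independent and uniform in~$\F^n$.
They all vanish with probability at most $q^{-n\mu/4}\leq q^{-\delta/4}$.
There are at most $q^{k(2s+1)}\leq q^{k+\delta/50}$ vectors~$c$.
Proposition~\ref{P-defect} now gives $\beta\leq3q^{n-\delta/5}$.

4) In both cases~\eqref{e-stratum} is at most $3q^{2n-\delta/200}$.
The number of partitions of~$\delta$ is at most $\exp(3\sqrt\delta)$.
For large~$\kappa$ the product of these two bounds is at most $q^{-\delta/400}$.
\end{proof}

\begin{remark}
By~\cite{GS07}, two codes with positive Forney indices are monomially equivalent if there is an $\F$-linear isomorphism between their adjacency matrices.
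Over a prime field additive maps are linear.
In that case, a rigid code with positive Forney indices is determined by its unlabeled matrix up to monomial equivalence.
In~\cite{GL05} this was shown for $q=2$ and $k=1$.
\end{remark}

\section{Optimality of the Distance Bound}\label{S-opt}

Below the bound of Theorem~\ref{T-main} even the MacWilliams property can fail, not just rigidity.
For equal Forney indices this happens right at the bound.

\begin{theorem}\label{T-sharp}
For every $q\geq5$ and every $m\geq3$ there is a code with $s=0$, $\varrho=m$ and $d=2\varrho$ that lacks the MacWilliams property.
\end{theorem}
\begin{proof}
Since $q\geq5$, there are $a,b\in\F^*$ with $a+b=1$ and $ab\neq1$.
Put
\[
   g_1=1-z^3,\quad g_2=z+az^2,\quad g_3=bz^4+z^5,\quad g_j=z^{2j-2}+z^{2j-1}\ \ (4\leq j\leq m).
\]
Let $G$ be the row vector in which $g_j$ occurs $j$ times.
Define $G'$ in the same way with $a^{-1},b^{-1}$ in place of $a,b$.
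Both are basic, because $ab\neq1$ and $g_1(0)\neq0$.
The supports of the~$g_j$ partition $\{0,\ldots,2m-1\}$.
Hence $\varrho=m$ and $d=2m$.

Let $\sigma(x)=x^{-1}$ for $x\in\F^*$ and $\sigma(0)=0$.
For $\alpha\in\F^*$ we have $x+\alpha y=0$ if and only if $\sigma(x)+\alpha^{-1}\sigma(y)=0$.
So applying~$\sigma$ to all state coordinates is an isomorphism between $\Lambda$ and~$\Lambda'$.

The outputs of an edge of the dual diagram form a set $\{v\in\F^n\mid vG^t=g\}$ for some polynomial~$g$.
This set contains exactly $j$ vectors of weight one if $g\in\F^*g_j$, and none if $g$ is not of this form.
We say that the edge has type~$j$ if $g\in\F^*g_j$, and type~$0$ if $g=0$.
The types can be read off from the entries of~$\widehat\Lambda$, and the same holds for~$G'$.

Let $f_j\in\F^n$ be a unit vector with $f_jG^t=g_j$.
Because $a+b=1$, the power series
\[
   v=f_3+z^2f_2-z^3(1-z)^{-1}f_1
\]
satisfies $vG^t=0$.
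Thus $(1-z)v=w\widehat G$, where $\deg w^{(i)}\leq3-\widehat\delta_i$ by~\eqref{e-pdp}.
The $i$th component of the input $(1-z)^{-1}w$ is constant from time $3-\widehat\delta_i$ on.
So its state is constant from time~$3$ on.
We obtain a path
\[
   0\longrightarrow X_1\longrightarrow X_2\longrightarrow X_3\longrightarrow X_3
\]
in the diagram of~$\widehat\cC$ whose edges have types $3,0,2,1$.

Suppose the diagram of $\widehat\cC'$ contained such a path.
Repeating the loop forever would give $y_1,y_2,y_3\in\F^*$ with
\[
   y_3(b^{-1}z^4+z^5)+y_2(z^3+a^{-1}z^4)+y_1(z^3+z^4+z^5)=0 .
\]
Then $y_2=y_3=-y_1$ and $a^{-1}+b^{-1}=1$.
This forces $ab=a+b=1$, a contradiction.
\end{proof}

For general $q$ and~$s$ we distinguish the duals by the polynomial
\[
   \Theta(\Lambda)=\sum_{f_1,f_2,f_3\in\Delta,\ f_1+f_2+f_3=0}\lambda_{f_1}\lambda_{f_2}\lambda_{f_3}.
\]

\begin{lemma}\label{L-cubes}
If $\cC$ and $\cC'$ are $(n,k,\delta)$ codes with $\widehat\Lambda\cong\widehat\Lambda'$, then $\Theta(\Lambda)=\Theta(\Lambda')$.
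\end{lemma}
\begin{proof}
By Theorem~\ref{T-GS} the multiset of entries of~$\widehat\Lambda$ determines that of $\cH\Lambda^t\cH^{-1}$.
The latter entries are $q^{-\delta}\sum_{U,V}\theta(XV^t-YU^t)\lambda_{U,V}$.
By orthogonality of characters, the sum of their cubes over all $X,Y$ is $q^{-\delta}\Theta(\Lambda)$.
\end{proof}

\begin{definition}
Let $E\in\F[z]^{k\times N}$ be a minimal encoder with positive row degrees whose coefficient vectors span~$\F^N$.
Each edge $f\in\Delta$ then has a single output $\varphi(f)$, and $\varphi:\Delta\to\F^N$ is linear and onto.
Let $\cT\subseteq\F^N$ be a union of three distinct lines in a plane, and let $\cT'\subseteq\F^N$ be a union of three independent lines.
A {\em twist\/} of~$E$ is a permutation~$\pi$ of the states that maps edges to edges and, for some such $\cT,\cT'$ and all $f\in\Delta$, satisfies
\[
   \varphi(f)=0\Longleftrightarrow\varphi(\pi f)=0,\qquad
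   \varphi(f)\in\cT\Longleftrightarrow\varphi(\pi f)\in\cT' .
\]
\end{definition}

\begin{proposition}\label{P-twist}
Let $E$ have a twist and spread~$s$.
Suppose that each of its nonzero codewords has at least $d_0$ nonzero coefficient vectors.
Then for every $J\geq1$ there are codes $\cC,\cC'$ with spread~$s$, $\varrho=JN$ and $d\geq Jd_0$ such that $\Lambda\cong\Lambda'$ and $\Theta(\Lambda)\neq\Theta(\Lambda')$.
In particular, $\cC$ lacks the MacWilliams property.
For $J=1$ the Forney indices are those of~$E$.
\end{proposition}
\begin{proof}
Choose a representative column for each line of~$\F^N$, the unit vectors among them.
Let $Q$ consist of all these columns and in addition, for each of the three lines of~$\cT$, of those $q^{N-1}$ representatives that are not orthogonal to it.
Put $\omega=4q^{N-1}-2q^{N-2}$.
Counting columns gives, for $y\neq0$,
\[
   \wt(yQ)=\omega\ \text{ if }y\in\cT,\qquad \wt(yQ)=\omega-q^{N-2}\ \text{ otherwise}.
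\]
Define $Q'$ likewise from~$\cT'$.
Let $\delta_1$ be the largest row degree of~$E$, let $R=\delta_1+s+1$, and put
\[
   G=\big(EQ,\ z^REQ,\ \ldots,\ z^{(J-1)R}EQ\big).
\]
Define $G'$ likewise from~$Q'$.
These matrices contain~$E$, so they are basic.
They are minimal, with row degrees exceeding those of~$E$ by $(J-1)R$.
Since $R>\delta_1$, we have $\CC=(\im Q)^J$ and thus $\varrho=JN$.
If $uG$ is one of the codewords in Definition~\ref{D-d}, then $\deg(uE)<R$.
Its $J$ blocks occupy disjoint time intervals, and so $d\geq Jd_0$.

The states of $G$ and of~$G'$ are the paths of length $(J-1)R$ in the diagram of~$E$.
Their edges are the paths that are one step longer.
For~$G$ the weight of such a path is the sum of $\wt(\varphi(f)Q)$ over $J$ of its edges~$f$, at fixed positions, and likewise for~$G'$.
Applying~$\pi$ to paths therefore shows $\Lambda\cong\Lambda'$.

The linear map sending an edge of~$G$ to these $J$ vectors $\varphi(f)$ is onto $(\F^N)^J$.
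Its kernel is $K=K'$.
Hence $\Theta(\Lambda)=|K|^2\vartheta(Q)^J$ and $\Theta(\Lambda')=|K|^2\vartheta(Q')^J$, where
\[
   \vartheta(Q)=\sum_{y_1+y_2+y_3=0}W^{\wt(y_1Q)+\wt(y_2Q)+\wt(y_3Q)} .
\]
The coefficient of $W^{3\omega}$ counts the triples of nonzero vectors of~$\cT$ with sum zero.
Triples inside one line contribute equally for $\cT$ and~$\cT'$.
There are $6(q-1)$ further triples for~$\cT$ and none for~$\cT'$.
Thus $\vartheta(Q)\neq\vartheta(Q')$.
Both have constant term~$1$, so their $J$th powers differ as well.
Now apply Lemma~\ref{L-cubes}.
\end{proof}

\begin{exa}\label{E-twists}
Let $E$ be block diagonal with the blocks $(1,z,\ldots,z^{\delta_i})$, $1\leq i\leq r$.
Then $N=\delta+r$, and $\varphi$ identifies an edge with the vector $(u^{(i)}_{t-\nu})_{0\leq\nu\leq\delta_i}\in\F^N$.
Write $e_{i,\nu}$ for the unit vectors.
Each substitution below permutes the states, maps edges to edges, and maps lines of~$\F^N$ onto lines.
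It sends the given vectors $f,f',f+f'$ to independent vectors, and is therefore a twist.
Put $\psi(x,0)=x$, and $\psi(x,y)=0$ for $y\neq0$.
\begin{itemize}
\item[(a)] For $r\geq3$ add $\psi(u^{(1)}_t,u^{(2)}_t)$ to $u^{(r)}_t$.
Take $f=e_{1,0}$ and $f'=e_{2,0}$.
The images are $f+e_{r,0}$, $f'$, $f+f'$.
\item[(b)] For $r=2$ and $\delta_1>\delta_2$ add $\psi(u^{(1)}_t,u^{(1)}_{t-1})$ to $u^{(2)}_t$.
Take $f=e_{1,0}$ and $f'=e_{1,1}$.
The images are $f+e_{2,0}$, $f'+e_{2,1}$, $f+f'+e_{2,1}$.
\item[(c)] For $r=2$, $\delta_1=\delta_2$ and $q\geq3$ fix $\alpha\neq0,1$, and multiply $u^{(1)}_t$ by~$\alpha$ whenever $u^{(2)}_t=0$.
Take $f=e_{1,0}+e_{2,1}$ and $f'=e_{2,0}$.
The images are $\alpha e_{1,0}+e_{2,1}$, $f'$, $f+f'$.
\item[(d)] For $r=1$, $\delta\geq2$ and $q\geq5$ invert every nonzero~$u_t$.
Choose $\alpha\neq0,-1$ with $\alpha^2+\alpha+1\neq0$.
Take $f=e_{1,0}+e_{1,1}$ and $f'=\alpha(e_{1,1}+e_{1,2})$.
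The images are independent because $(1+\alpha)^{-1}\neq1+\alpha^{-1}$.
\end{itemize}
\end{exa}

For large spread we need twists with $N$ bounded and $d_0$ proportional to~$s$.
Their construction rests on the next lemma.
Laurent polynomials act on sequences $w\in\F^{\Z}$ by $(hw)_t=\sum_\nu h_\nu w_{t-\nu}$.
Given $h_1,\ldots,h_{61}$, a {\em relation\/} is a vector $v\in\F[z,z^{-1}]^{61}$ with $\sum_jv^{(j)}h_j=0$.
A time~$t$ is {\em silent\/} for~$w$ if $(h_jw)_t=0$ for all $j\geq2$.

\begin{lemma}\label{L-random}
There are absolute constants $\varepsilon>0$ and~$L_0$ with the following property.
For every~$q$ and every $L\geq L_0$ there are $h_1=1,h_2,\ldots,h_{61}\in\F[z,z^{-1}]$ with exponents in $[-2L,2L]$ such that, with $I=\{-L,\ldots,L\}$:
\begin{itemize}
\item[\rm(1)] Every nonzero relation has weight greater than $\varepsilon L$.
\item[\rm(2)] If $w_0\neq0$, then at most $L$ times in~$I$ are silent for~$w$.
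\item[\rm(3)] For every $\cN\subseteq I$ with $|\cN|>L$ there is a relation $v_{\cN}$ such that $v_{\cN}-e_1$ involves only powers $z^t$ with $t\in\cN$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $h_2,\ldots,h_{61}$ independently and uniformly.

Part~(1) is the usual Gilbert--Varshamov argument for column distances.
Shift a nonzero relation so that $(v^{(2)},\ldots,v^{(61)})$ has lowest exponent~$0$, and fix the coefficients of this vector at $z^0,\ldots,z^{4L}$.
The coefficients of $v^{(1)}=-\sum_{j\geq2}v^{(j)}h_j$ at $z^{-2L},\ldots,z^{2L}$ are then determined by the~$h_j$ and uniformly distributed.
So (1) fails with probability at most
$q^{\varepsilon L-4L-1}\sum_{i\leq\varepsilon L}\binom{61(4L+1)}{i}$.
This is at most $q^{-2L}$ for small~$\varepsilon$ and large~$L$.

For~(2) call $(w_{t-2L},\ldots,w_{t+2L})$ the window of~$w$ at~$t$.
If the windows at $m$ given times are linearly independent, then all these times are silent with probability $q^{-60m}$.
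We exclude two events.
\begin{itemize}
\item[(A)] Some~$w$ has at least $L/5$ silent times in~$I$ with independent windows.
Only $6L+1$ entries of~$w$ matter, so the probability is at most $q^{6L+1}2^{2L+1}q^{-12L}\leq q^{2-4L}$.
\item[(B)] Some nonzero periodic~$w$, whose shortest linear recurrence has order $\ell\leq2L$, has more than $\ell/10$ silent times among $\ell$ consecutive ones.
\end{itemize}
For given~$\ell$ there are at most $q^{2\ell}$ sequences as in~(B).
They form a shift invariant set, so it suffices to consider the times $1,\ldots,\ell$.
The windows at these times are independent.
Otherwise a nontrivial combination of $\ell$ consecutive shifts of~$w$ would have $\ell$ consecutive zeros; it would then vanish identically and give a shorter recurrence.
So (B) has probability at most $\sum_{\ell\geq1}q^{2\ell}2^\ell q^{-6\ell}\leq1/7$.
Hence for large~$L$ we can fix the~$h_j$ so that (1) holds and neither (A) nor (B) occurs.

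Let $w_0\neq0$, so that all windows at times in~$I$ are nonzero.
If they are independent, then (2) holds because (A) is excluded.
Otherwise let $t_1\in I$ be the first time whose window depends on the earlier ones.
This gives $c_0,\ldots,c_m$ with $1\leq m\leq2L$ and $c_0c_m\neq0$ such that $w'_y:=\sum_ic_iw_{y-i}$ vanishes for $|y-t_1|\leq2L$.
Let $x\leq\infty$ be the first position $y>t_1+2L$ with $w'_y\neq0$.
On $[t_1-2L,x)$ the sequence~$w$ agrees with a periodic solution~$\tilde w$ of this recurrence.
The interval contains~$0$, so $\tilde w\neq0$.

Split $I$ into three parts.
For $t<t_1$ the windows are independent.
For $t_1\leq t<x-2L$ they are windows of~$\tilde w$.
For $t\geq x-2L$ they are independent again.
Indeed, $(w'_t,\ldots,w'_{t+2L})$ is a fixed linear function of the window at~$t$, and its first nonzero entry has offset $x-t\in[0,2L]$.
The outer parts thus contain fewer than $L/5$ silent times each.
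Let $\ell\leq2L$ be the order of the shortest recurrence of~$\tilde w$.
Since (B) is excluded, the middle part contains at most $\lceil(2L+1)/\ell\rceil\,\ell/10\leq2L/5$ silent times.
This proves~(2).

For~(3) we must show that $1$ lies in the $\F$-span of the $z^th_j$ with $t\in\cN$ and $j\geq2$.
If not, some linear functional~$\chi$ vanishes on this span and has $\chi(1)=1$.
Put $w_y=\chi(z^{-y})$.
Then $w_0=1$ and $(h_jw)_{-t}=\chi(z^th_j)=0$ for $t\in\cN$, contradicting~(2).
\end{proof}

\begin{theorem}\label{T-order}
There are absolute constants $c>0$ and~$N_0$ with the following property.
For every~$q$ and every $s\geq0$ there is an $N\leq N_0$ such that, for each $J\geq1$, some code over~$\F_q$ with spread~$s$, $\varrho=JN$ and $d\geq c\varrho(2s+1)$ lacks the MacWilliams property.
\end{theorem}
\begin{proof}
For $s$ below any fixed bound, apply Proposition~\ref{P-twist} to Example~\ref{E-twists}(a) with the indices $(s+1,1,1)$.
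We may therefore assume that $L=\lfloor s/8\rfloor$ satisfies $L\geq L_0$ and $\varepsilon L\geq62$.
Take the~$h_j$ from Lemma~\ref{L-random}.
It suffices to find an encoder~$E$ with a twist, spread~$s$, $N=125$ and $d_0\geq\varepsilon L/61$.

1) The polynomial relations form a code~$\cC_1$ of length~$61$ and dimension~$60$.
Its dual is generated by a multiple of $(h_1,\ldots,h_{61})$ of degree at most~$4L$.
By Lemma~\ref{L-random}(1) there is no nonzero constant relation.
Hence the Forney indices of~$\cC_1$ lie in $[1,4L]$.
It also follows that $h_2$ is not constant.
So the dual has no nonzero constant word, and the coefficient vectors of~$\cC_1$ span~$\F^{61}$.

Let $E_1$ be a minimal encoder of~$\cC_1$.
Put $M=4L+1$, and let $M'\geq8L+1$ be the sum of~$s$ and the smallest Forney index of~$\cC_1$.
Define
\[
   g=\big(z^Mh_2,\ldots,z^Mh_{61},\,z^M,\,z^{M+1},\,1,\,z^{M'}\big)\in\F[z]^{64},\qquad
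   E=\begin{pmatrix}E_1&0\\0&g\end{pmatrix}.
\]
Then $E$ is a minimal encoder of spread~$s$.
The first $62$ entries of~$g$ are linearly independent over~$\F$ by Lemma~\ref{L-random}(1), and their exponents lie in $[2L+1,6L+1]$.
So all entries of~$g$ are independent, and the coefficient vectors of~$E$ span~$\F^{125}$.
For a polynomial $w\neq0$ the vector $(wh_2,-w,0,\ldots,0)$ is a relation, and hence $\wt(wg)>\varepsilon L$.
Nonzero words of~$\cC_1$ obey the same bound.
In both cases this weight is carried by at most $61$ components, so $d_0\geq\varepsilon L/61$.

2) Let $w\in\F^{\Z}$ be an input for~$g$, and let $y_t\in\F^{64}$ be its output at time~$t$.
Call $t$ {\em quiet\/} if the first $60$ entries of~$y_t$ vanish.
Call $t$ {\em active\/} if in addition the next two entries have the same nonzero value~$\alpha_t$.
For active~$\tau$ we have $w_{\tau-M}\neq0$.
By Lemma~\ref{L-random}(2), applied to $(w_{\tau-M+t})_t$, the set
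$\cN(\tau)=\{t\in I\mid\tau+t\text{ is not quiet}\}$ has more than~$L$ elements.
Put
\[
   \xi=\sum_{\tau\text{ active}}\alpha_\tau z^\tau v_{\cN(\tau)} .
\]
At a quiet time~$t$ we have $\xi_t=\alpha_te_1$ if $t$ is active, and $\xi_t=0$ otherwise.

By~\eqref{e-pdp} the summand for~$\tau$ is the output of a path of~$E_1$ whose states vanish outside $[\tau-L,\tau+L]$.
So $\xi$ is the output of a path, namely the locally finite sum of these.
Its state at time~$t$ depends only on the first $62$ entries of $y_{t-2L},\ldots,y_{t+2L}$, and hence only on $w_{t-8L-1},\ldots,w_{t-1}$.
As $M'\geq8L+1$, this state is a function $\eta(X_2)$ of the state~$X_2$ of~$g$ at time~$t$.
The function~$\eta$ does not depend on~$t$.

It follows that the permutation $\pi(X_1,X_2)=(X_1+\eta(X_2),X_2)$ maps paths of~$E$ to paths, and thus edges to edges.
It changes the output $(x_t,y_t)\in\F^{61}\times\F^{64}$ into $(x_t+\xi_t,y_t)$.
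Let $\cT$ consist of the lines through $(0,e_{61})$, $(0,e_{62})$, $(0,e_{61}+e_{62})$.
Let $\cT'$ consist of those through $(0,e_{61})$, $(0,e_{62})$, $(e_1,e_{61}+e_{62})$.
If $y_t$ is not in the span of $e_{61}$ and $e_{62}$, then neither output lies in $\cT\cup\cT'$.
If it is, then $t$ is quiet.
In that case $\xi_t=\alpha e_1$ for $y_t=\alpha(e_{61}+e_{62})$, and $\xi_t=0$ otherwise.
Hence $\pi$ is a twist.
\end{proof}

For $J=1$ and large~$s$ the length of these codes depends only on~$q$, while their free distance grows linearly in~$s$.
Thus no bound on the free distance in terms of $q$ and~$n$ alone can replace~\eqref{e-bound}.

\section{Codes with Prescribed Forney Indices}\label{S-type}

The same tools show for which Forney indices the labels can be dropped regardless of the distance.
Here we also admit $\delta=0$.

\begin{theorem}
Fix $q$ and Forney indices $\delta_1,\ldots,\delta_k$.
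All codes over~$\F_q$ with these indices, of any length, have the MacWilliams property if and only if $\delta\leq1$, or $\delta_1=\ldots=\delta_r$ and $q^r\leq4$.
\end{theorem}
\begin{proof}
For $\delta=0$ the property is the classical MacWilliams Identity.
For $\delta=1$ let $\Sigma$ be the sum of all entries of~$\Lambda$.
Abdel-Ghaffar's formulas, in the form of \cite[Sec.~6]{GS08}, say that $\widehat\lambda_{0,0}=q^{-k-1}\HH(\Sigma)$ and
\[
   \widehat\lambda_{X,Y}=q^{-k-1}\HH\Big(\lambda_{0,0}+q\lambda_{X,Y}-\frac{\Sigma-\lambda_{0,0}}{q-1}\Big)\quad\text{for }(X,Y)\neq(0,0).
\]
They are preserved by every permutation of the states that fixes~$0$.

Let $s=0$ and $q^r\leq4$, and let $\pi$ be an isomorphism between $\Lambda$ and~$\Lambda'$.
The compatible operation $X\oplus Y=\pi^{-1}(\pi X+\pi Y)$ is an abelian group law of exponent~$p$.
By Lemma~\ref{L-local} it is a direct power of such a law on~$\F^r$ with neutral element~$0$.
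On a set of at most four elements there is only one such law.
Hence $\pi$ is additive, and Lemma~\ref{L-additive} applies.

In every other case the nonzero indices are covered by Example~\ref{E-twists}.
Proposition~\ref{P-twist} with $J=1$ gives two codes with $\Lambda\cong\Lambda'$ and $\Theta(\Lambda)\neq\Theta(\Lambda')$.
Adding a diagonal block $I_{k-r}$ to both encoders multiplies both matrices by $(1+(q-1)W)^{k-r}$.
This preserves both relations, and Lemma~\ref{L-cubes} completes the proof.
\end{proof}

\section*{Conclusion}

The MacWilliams Identity for convolutional codes holds without state labels whenever $d>2\varrho(2s+1)$.
It also does so for all but an exponentially small fraction of the codes whose degree is a large multiple of their length.
In these cases the zero entries and the constant terms of the adjacency matrix already determine the character table needed for the transformation.
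The distance bound has the right order in both $\varrho$ and~$s$, and it is exact for $s=0$ and $q\geq5$.
We have not found the best constant in the other cases.
Nor do we know how typical codes behave when the degree is small compared with the length, where the remaining coefficients of the matrix would have to be used.

\begin{thebibliography}{99}
\bibitem{Ab92} K.~A.~S. Abdel-Ghaffar. On unit constraint-length convolutional codes. {\em IEEE Trans. Inform. Theory}, 38:200--206, 1992.
\bibitem{BG19} J.~Brakensiek and V.~Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. In {\em Proc. 30th ACM-SIAM Symposium on Discrete Algorithms}, 2019.
\bibitem{EH62} B.~Eckmann and P.~J. Hilton. Group-like structures in general categories I. {\em Math. Ann.}, 145:227--255, 1962.
\bibitem{Fo75} G.~D. Forney, Jr. Minimal bases of rational vector spaces, with applications to multivariable linear systems. {\em SIAM J. Control}, 13:493--520, 1975.
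\bibitem{Fo11} G.~D. Forney, Jr. Codes on graphs: Duality and MacWilliams identities. {\em IEEE Trans. Inform. Theory}, 57, 2011. arXiv:0911.5508.
\bibitem{GL05} H.~Gluesing-Luerssen. On the weight distribution of convolutional codes. {\em Linear Algebra Appl.}, 408:298--326, 2005. Cited in the version arXiv:cs/0501016.
\bibitem{GS07} H.~Gluesing-Luerssen and G.~Schneider. State space realizations and monomial equivalence for convolutional codes. {\em Linear Algebra Appl.}, 425, 2007. arXiv:cs/0603049.
\bibitem{GS08} H.~Gluesing-Luerssen and G.~Schneider. On the MacWilliams identity for convolutional codes. {\em IEEE Trans. Inform. Theory}, 54, 2008. Cited in the version arXiv:cs/0603013.
\bibitem{GS09} H.~Gluesing-Luerssen and G.~Schneider. A MacWilliams identity for convolutional codes: The general case. {\em IEEE Trans. Inform. Theory}, 55, 2009. arXiv:0805.3484.
\bibitem{LHL16} C.-Y. Lai, M.-H. Hsieh, and H.-F. Lu. On the MacWilliams identity for classical and quantum convolutional codes. {\em IEEE Trans. Commun.}, 64, 2016. arXiv:1404.5012.
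\bibitem{SM77} J.~B. Shearer and R.~J. McEliece. There is no MacWilliams identity for convolutional codes. {\em IEEE Trans. Inform. Theory}, 23:775--776, 1977.
\end{thebibliography}

\end{document}
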